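# A universal boundary bound for nonlocal equations and the Lasry–Lions theory of fractional large solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Keller–Osserman bound for every integrable subsolution of a fractional Hamilton–Jacobi equation, in the sharp range of exponents and for fully nonlinear operators. We use it to determine, for every gradient power $p>1$, whether solutions blowing up to $+\infty$ or to $-\infty$ exist, and to prove uniqueness without growth assumptions. We find logarithmically corrected profiles at both critical exponents, and we identify the maximal solution as the value of a state-constrained control problem. We also prove full uniqueness for the discounted and ergodic Lasry–Lions problems for the censored fractional Laplacian, and for very large solutions of $(-\Delta)^su+u^p=0$.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain with inner normal $\nu$, and let $d(x)=\operatorname{dist}(x,\Omega^c)$. Let $s\in(1/2,1)$ and $p>1$. As in Dávila–Quaas–Topp [DQT], consider
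$$\mathcal Iu=\inf_i\sup_jL_{ij}u,\qquad L_{ij}u(x)=\mathrm{PV}\!\int [u(x+z)-u(x)]K_{ij}(z)\,dz,\qquad K_{ij}(z)=\frac{a_{ij}(z/|z|)}{|z|^{N+2s}},$$
where the $a_{ij}$ are even and measurable, with $0<\gamma\le a_{ij}\le\Gamma$. We study
$$F[u]:=-\mathcal Iu+|Du|^p+\lambda u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c.\tag{P}$$
Here $f\in C(\Omega)\cap L^\infty(\Omega)$ and $\lambda>-\lambda_0$, where $\lambda_0=\inf_{x\in\Omega,i,j}\int_{\Omega^c}K_{ij}(x-y)\,dy$.

Solutions are viscosity solutions in $C(\Omega)\cap L^1(\Omega)$. Sub- and supersolutions are real-valued, semicontinuous and integrable. Integrability is needed for the equation to make sense, and *no other growth condition is assumed*.

We say that $u$ has *trace* $g$ if $d^{1-s}u(x)\to g(\xi)$ as $x\to\xi$, for every $\xi\in\partial\Omega$. We call $u$ *very large* if its trace is identically $+\infty$. Put
$$\beta=\frac{p-2s}{p-1},\qquad p_1=s+\frac12,\qquad p_2=\frac{1+s}{2-s}.$$
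Then $(\beta-1)p=\beta-2s$. The exponent $\beta$ increases with $p$ and equals $-1,\ s-1,\ 0$ at $p=p_1,\ p_2,\ 2s$.

For a function $\phi$ on $(0,\infty)$, extended by zero, let $\mathcal D\phi(r)=\mathrm{PV}\int_{\mathbb R}[\phi(r+t)-\phi(r)]|t|^{-1-2s}dt$. For $-1<\tau<2s$ we have $\mathcal Dr^\tau=\Lambda(\tau)r^{\tau-2s}$, where
$$\Lambda(\tau)=\int_0^1\frac{t^\tau+t^{2s-1-\tau}-1-t^{2s-1}}{(1-t)^{1+2s}}\,dt-\frac1{2s}.$$
The function $\Lambda$ is smooth and strictly convex. Its zeros are $s-1$ and $s$ (see [CFQ, DQT]). Finally, define the positive Lipschitz function
$$A(\xi)=\inf_i\sup_jA_{ij}(\xi),\qquad A_{ij}(\xi)=\frac12\int_{S^{N-1}}|\theta\cdot\nu(\xi)|^{2s}a_{ij}(\theta)\,d\theta,\qquad \xi\in\partial\Omega.$$
At points near $\partial\Omega$, these functions are evaluated at the nearest boundary point.

### 1.2 Previous results

For $-\Delta u+|Du|^p+\lambda u=f$ with $1<p\le2$ and $\lambda>0$, Lasry and Lions [LL] proved that exactly one solution blows up at the boundary. They identified it as the value of a state-constrained control problem and solved the ergodic problem. The best nonlocal results known to me are the following.

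* For (P), [DQT] constructs solutions with constant trace when $p<p_2$, a solution of order $d^\beta$ when $p_1<p<p_2$, and one of order $-d^\beta$ when $p_2<p<2s$. It proves no uniqueness or nonexistence result. It leaves open the cases $p=p_2$ and $p=2s$, and the control interpretation. The trace problem for $\mathcal Iu=0$ is treated in [DQT2].
* For the censored fractional Laplacian and $p_1<p\le2s$, Quaas and Topp [QT] construct large solutions and ergodic pairs. They prove uniqueness among solutions that are $O(d^\beta)$, or $O(|\log d|)$ if $p=2s$, and pose full uniqueness as an open problem.
* For $(-\Delta)^su+u^p=0$ and $1+2s<p<\frac{1+s}{1-s}$, very large solutions were constructed by Chen–Felmer–Quaas [CFQ] and Abatangelo [A]. The uniqueness and nonexistence results of [CFQ] assume two-sided power bounds. Chen–Hajaiej–Wang [CHW] ask about solutions outside these classes.

The common obstacle is the lack of an upper bound for an *arbitrary* solution. The local proof compares with a barrier on a subdomain. This fails for nonlocal operators, which see the uncontrolled values outside the subdomain.

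### 1.3 New results

**Theorem 1 (universal bound).** *Let $p>p_1$. There is a constant $C$, depending only on the data, such that every subsolution of (P) satisfies $u\le Cd^\beta$ if $p<p_2$, and $u\le C$ if $p\ge p_2$.*

Part (b) of the next theorem shows that the condition $p>p_1$ is sharp.

**Theorem 2 (blow-up to $+\infty$).**

**(a)** *If $p<p_2$, each $g\in C(\partial\Omega)$ is the trace of exactly one solution $u_g$, and $u_g$ is nondecreasing in $g$.*

**(b)** *If $p\le p_1$, there is no very large solution, and $u_t\to+\infty$ locally uniformly as the constant $t\to+\infty$.*

**(c)** *If $p_1<p<p_2$, there is exactly one very large solution $U$. It dominates every subsolution, equals $\lim_{t\to\infty}u_t$, and satisfies*
$$U\sim Td^\beta,\qquad T=\big(A\,\Lambda(\beta)|\beta|^{-p}\big)^{1/(p-1)}.$$

**(d)** *If $p\ge p_2$, there is a bounded solution $U$ that dominates every subsolution. If also $p\le2s$, it is the only solution bounded from below.*

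**Theorem 3 (blow-up to $-\infty$ and the critical exponents).** *If $p>2s$, every solution is bounded. If $p_2\le p\le2s$, there is a continuum of solutions with*
$$u\sim-k\,A^{1/(p-1)}\,d^\beta\,|\log d|^m,$$
*where $k>0$ and $m$ are as follows.*

| range | $m$ | $k^{p-1}$ |
|---|---|---|
| $p=p_2$ | $-\dfrac1{p-1}$ | $\dfrac{-\Lambda'(s-1)}{(p-1)(1-s)^p}$ |
| $p_2<p<2s$ | $0$ | $-\Lambda(\beta)(-\beta)^{-p}$ |
| $p=2s$ | $\dfrac{2s}{2s-1}$ | $\dfrac1{2s\,m^{2s}}$ |

Thus **a solution tending to $+\infty$ at $\partial\Omega$ exists if and only if $p<p_2$, and one tending to $-\infty$ exists if and only if $p\le2s$.** For anisotropic kernels the blow-up coefficients, stated as constants in [DQT], depend on the normal through $A$.

For the control problem, let $Z$ be the stable process generated by $-(-\Delta)^s$. A control is a progressively measurable, locally integrable process $a$, on any filtered probability space for which $Z$ is a Lévy process. Set
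$$X_t=x+\int_0^ta_r\,dr+Z_t,\qquad S_\varepsilon=\inf\{t:d(X_t)\le\varepsilon\},\qquad S=S_0.$$
No drift can prevent $X$ from jumping out of $\Omega$, so the state constraint must take a new form. We call $a$ *admissible* if
$$q_\varepsilon:=\mathbb E\big[e^{-\lambda S_\varepsilon};\,S_\varepsilon<S\big]=o(\varepsilon^{1-s})\qquad(\varepsilon\to0).\tag{1.1}$$
With $p'=p/(p-1)$ and $c_p=(p-1)p^{-p'}$, the cost and value are
$$J(x,a)=\mathbb E\int_0^Se^{-\lambda t}\big(f(X_t)+c_p|a_t|^{p'}\big)dt,\qquad V(x)=\inf_{a\text{ admissible}}J(x,a).$$

**Theorem 4 (state constraints).** *Let $\mathcal I=-(-\Delta)^s$, $\lambda\ge0$, and let $f$ also be locally Hölder. Then $V\equiv+\infty$ if $p\le p_1$, and $V=U$ if $p_1<p\le2s$. If $p_1<p<p_2$, the feedback $a=-p|DU|^{p-2}DU$ is admissible and optimal.*

Next let $L^\Omega u(x)=C_{N,s}\,\mathrm{PV}\int_\Omega[u(y)-u(x)]|x-y|^{-N-2s}dy$ be the censored operator. Consider
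$$-L^\Omega u+|Du|^p+\lambda u=f-E\ \text{ in }\Omega,\qquad u\to+\infty\ \text{ at }\partial\Omega.\tag{1.2}$$
In the *discounted problem*, $\lambda>0$ and $E=0$. In the *ergodic problem*, $\lambda=0$ and $E\in\mathbb R$ is unknown.

**Theorem 5 (the censored Lasry–Lions problem).** *Let $f$ be bounded and locally Hölder. Each problem is solvable if and only if $p_1<p\le2s$. The discounted solution is unique. The ergodic constant is unique, and the ergodic solution is unique up to an additive constant.*

Existence in Theorem 5 is due to [QT]. We prove the rest.

**Theorem 6 (absorption).** *For every $s\in(0,1)$, Theorems 1 and 2(a)–(c) hold for the equation $-\mathcal Iu+u_+^p+\lambda u=f$, with*
$$\beta=-\frac{2s}{p-1},\qquad p_1=1+2s,\qquad p_2=\frac{1+s}{1-s},\qquad T=(A\Lambda(\beta))^{1/(p-1)}.$$

The main new idea is in Section 3. Coercivity bounds $u$ by the $p$-th *root* of its nonlocal tail. This multiplies the integrability exponent of $u$ along surfaces parallel to $\partial\Omega$ by $p$. Iterating in the tangential variables alone leads from $L^1$ to a pointwise bound.

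## 2. Tools

Functions on $\Omega$ are extended by zero, so "$w+C$" means $w+C\chi_\Omega$. The symbols $O$ and $o$ refer to $d\to0$ and are uniform in $i,j$.

If a $C^2$ function $\varphi$ touches a subsolution $u$ from above at $x$, then the $L_{ij}u(x)$ exist classically, and the inequality holds at $x$ with $D\varphi(x)$ in place of $Du(x)$. The same applies to supersolutions. This is the argument of [CS, Lemma 3.3].

Since $-L_{ij}\chi_\Omega\ge\max(\lambda_0,cd^{-2s})$ and $\lambda>-\lambda_0$, we have
$$-L_{ij}\chi_\Omega+\lambda\ge c_0d^{-2s}\quad\text{in }\Omega.\tag{2.1}$$
Fix $M>0$ with $c_0Md^{-2s}\ge|f|$. Then $M$ is a supersolution and $-M$ is a subsolution. More generally, (2.1) gives the following rule.

**(R)** If $w\in C^2(\Omega)\cap L^1$ and $F[w]\ge-Cd^{-2s}$ near $\partial\Omega$, then $w+C'$ is a supersolution for large $C'$. If instead $F[w]\le Cd^{-2s}$ near $\partial\Omega$, then $w-C'$ is a subsolution.

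A *strong subsolution* is a $C^2$ subsolution $\psi$ of (P) for the operator $\inf_{i,j}L_{ij}$. An example is $-M$. Homogeneity of $\mathcal I$ and convexity of $|\cdot|^p$ give a second rule.

**(C)** If $u$ is a subsolution, $\psi$ is a strong subsolution and $0<\mu<1$, then $\mu u+(1-\mu)\psi$ is a subsolution.

The next three lemmas use standard viscosity techniques [BCI, BCCI]. In them, right-hand sides need only be continuous in $\Omega$.

**Lemma 2.1 (comparison).** *Let $F[u]\le f_1$ and $F[v]\ge f_2$. Suppose that $m=\sup_\Omega(u-v)>\limsup_{d\to0}(u-v)$. Then at some maximum point $x_0$, for all small $r>0$,*
$$\lambda m\le(f_1-f_2)(x_0)+\sup_{i,j}\int_{|z|>r}\big[(u-v)(x_0+z)-m\big]K_{ij}(z)\,dz.\tag{2.2}$$
*In particular, if $f_1\le f_2$ and $\limsup_{d\to0}(u-v)\le0$, then $u\le v$.*

*Proof.* Take an open set $D\Subset\Omega$ containing all maximum points. Maximize $u(x)-v(y)-n|x-y|^2$ over $\overline D\times\overline D$. Along a subsequence, the maximizers $(x_n,y_n)$ tend to $(x_0,x_0)$, where $x_0$ is a maximum point, and $u(x_n)\to u(x_0)$, $v(y_n)\to v(x_0)$.

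Subtract the two inequalities. The gradient terms cancel. The integrand $u(x_n+z)-v(y_n+z)-u(x_n)+v(y_n)$ is nonpositive for $|z|\le r$. On $|z|>r$ it converges in $L^1(|z|^{-N-2s}dz)$, by continuity of translations. This proves (2.2).

If $m>0$, the last term of (2.2) is at most $-\lambda_0m$. This is impossible when $f_1\le f_2$. ∎

**Lemma 2.2 (compactness).** *Let $p<2$, and let $u$ solve the equation in $B_{4r}(x_0)\Subset\Omega$, with $r\le1/8$. Its Lipschitz constant in $B_r(x_0)$ is bounded in terms of the data, $r$, $\|u\|_{L^1}$ and $\sup_{B_{4r}(x_0)}(|u|+|f|)$.*

*Proof.* Let $\alpha=(2s-1)/N$ and $\omega(t)=t-t^{1+\alpha}/4$. For $x_1\in B_r(x_0)$, maximize
$$u(x)-u(y)-P\omega(|x-y|)-P_0|x-x_1|^2$$
over $\overline{B_{4r}(x_0)}^{\,2}$, where $P_0=2r^{-2}\sup_{B_{4r}(x_0)}|u|$. It suffices to show that the maximum is nonpositive for large $P$.

Otherwise it is attained with $|x-x_1|<r$ and $0<|a|<r$, where $a=x-y$. The two test gradients are $O(P)$ and differ by $O(1)$. Hence
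$$\mathcal Iu(x)-\mathcal Iu(y)\ge-C(1+P^{p-1}).$$

Write $\delta u(x,z)=u(x+z)+u(x-z)-2u(x)$. Moving both points gives $\delta u(x,z)-\delta u(y,z)\le2P_0|z|^2$ for $|z|<r$. On the cone
$$|z|<|a|/2,\qquad \sin\angle(z,a)\le c|a|^{\alpha/2},$$
the second difference of $\omega(|\cdot|)$ at $a$ is at most $-c|a|^{\alpha-1}|z|^2$. Moving one point at a time therefore improves the bound on this cone to $(2P_0-cP|a|^{\alpha-1})|z|^2$. Integrating,
$$L_{ij}u(x)-L_{ij}u(y)\le C-cP|a|^{(N+1)\alpha/2+1-2s}\le C-cP.$$
Since $p<2$, this is a contradiction for large $P$. ∎

Consequently, for $p<2$, a sequence of solutions dominated by a function in $C(\Omega)\cap L^1$ has a subsequence converging locally uniformly and in $L^1$. The limit is a solution, by stability.

**Lemma 2.3 (existence).** *Let $p<2$, and let $\underline w\le\overline w$ be a continuous subsolution and supersolution. Then there is a solution between them.*

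*Proof.* Take cutoffs $\zeta_n\in C_c(\Omega;[0,1])$ equal to $1$ on $\{d\ge1/n\}$. Put $w_n=\underline w+\zeta_n(\overline w-\underline w)$, and let $u_n$ be the supremum of all subsolutions between $\underline w$ and $w_n$.

By Perron's argument, $u_n$ is an upper semicontinuous subsolution, and its lower envelope $(u_n)_*$ is a supersolution wherever $(u_n)_*<w_n$. The two functions agree near $\partial\Omega$. At a positive maximum of their difference we would have $(u_n)_*<w_n$, so the proof of Lemma 2.1 excludes such a maximum. Thus $u_n$ is continuous.

Where $u_n=\overline w$, it inherits the supersolution inequality from $\overline w\ge u_n$. Hence $u_n$ is a solution in $\{d>1/n\}$. Pass to the limit using Lemma 2.2. ∎

Fix $\rho\in C^2(\mathbb R^N)$ equal to the signed distance near $\partial\Omega$, positive in $\Omega$, negative outside $\overline\Omega$, and constant near infinity.

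**Lemma 2.4 (boundary expansion).** *Let $-1<\tau<0$ and $0<\alpha<\min(1+\tau,2s-\tau)$. Let $\phi\in C^2(0,\infty)$ satisfy $|\phi^{(l)}(r)|\le Cr^{\tau-l}$ for $l=0,1,2$. Let $g$ be bounded and Lipschitz on $\mathbb R^N$, and $C^2$ in $\Omega$ with $|D^2g|\le C/d$. Then*
$$L_{ij}[g\phi(\rho)]=gA_{ij}\,\mathcal D\phi(d)+O(d^{\tau+\alpha-2s}),\qquad D[g\phi(\rho)]=g\phi'(d)\nu+O(d^\tau).$$

*Proof.* We compare with the tangent half-space, as in [RS2]. Fix $x$ near $\partial\Omega$, and put $d=d(x)$ and $\ell(y)=d+D\rho(x)\cdot(y-x)$. Polar coordinates give $L_{ij}[\phi(\ell)](x)=A_{ij}\mathcal D\phi(d)$. It remains to estimate $L_{ij}H(x)$ for $H=g\phi(\rho)-g(x)\phi(\ell)$.

We have $|\rho-\ell|\le C|y-x|^2$. On $B_{d/2}(x)$ this gives $|H(y)-DH(x)\cdot(y-x)|\le Cd^{\tau-1}|y-x|^2$. So that ball contributes $O(d^{\tau+1-2s})$. The region $|y-x|>1$ contributes $O(1)$.

For nonzero real $a,b$,
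$$|\phi(a)-\phi(b)|\le C|a-b|^\alpha\big(|a|^{\tau-\alpha}+|b|^{\tau-\alpha}\big).$$
Indeed, use the mean value theorem if $|a-b|\le\frac12\min(|a|,|b|)$, and the bound on $\phi$ otherwise. Also,
$$\int_{B_R(x)}\big(|\rho|^{-\sigma}+|\ell|^{-\sigma}\big)\,dy\le C_\sigma R^{N-\sigma}\qquad(0\le\sigma<1,\ R\le2).\tag{2.3}$$
Hence a dyadic annulus of radius $R\in[d/2,1]$ contributes $O(R^{\tau+\alpha-2s})$. Summing proves the first formula. The second is immediate. ∎

In particular, for $s-1<\kappa<\min(0,2s-1)$ and smooth $g$, near $\partial\Omega$ we have
$$(-L_{ij}+\lambda)(g\rho^{s-1})=o(d^{\kappa-2s}),\qquad(-L_{ij}+\lambda)\rho^\kappa\ge cd^{\kappa-2s}.\tag{2.4}$$

## 3. The universal bound

Let $u$ be a subsolution, and set
$$\operatorname{Tail}(x,r)=\int_\Omega\frac{u_+(y)}{(r+|x-y|)^{N+2s}}\,dy.$$

**Lemma 3.1.** *If $0<r\le d(x)/4$, then*
$$\max_{\overline B_{2r}(x)}u_+\le\max_{\overline B_r(x)}u_++Cr^\beta+Cr\operatorname{Tail}(x,r)^{1/p}.$$

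*Proof.* Choose $l\ge1$ with $(l+1)p\ge\max(l,N)+2s$. Put
$$m=\max_{\overline B_r(x)}u_+,\qquad h(y)=3-\frac{|y-x|}r,\qquad P=\max_{\overline B_{3r}(x)}(u-m)_+h^l.$$
Since $h\ge1$ on $\overline B_{2r}(x)$, it suffices to bound $P$.

Suppose $P>0$ is attained at $z$, and write $h_0=h(z)\in(0,2)$. The function $\varphi=m+Ph^{-l}$ touches $u$ from above at $z$, and
$$|D\varphi(z)|=lPr^{-1}h_0^{-l-1},\qquad |D^2\varphi|\le CPr^{-2}h_0^{-l-2}\ \text{ in }B_{rh_0/4}(z).$$
Outside this ball, $|y-z|\ge h_0(r+|y-x|)/18$. Since $u(z)>0$ and the ball lies in $\Omega$,
$$L_{ij}u(z)\le CPr^{-2s}h_0^{-l-2s}+Ch_0^{-N-2s}\operatorname{Tail}(x,r)-\lambda_0u(z).$$
Insert this in the equation, use $f\le Cr^{\beta-2s}$, and multiply by $h_0^{(l+1)p}$. We obtain
$$(P/r)^p\le C\big(Pr^{-2s}+\operatorname{Tail}(x,r)+r^{\beta-2s}\big).$$
Thus $P\le Cr^\beta+Cr\operatorname{Tail}(x,r)^{1/p}$. ∎

**Proposition 3.2.** *If $p>p_1$, then $u_+=O(d^\tau)$ for every $\tau<\min(\beta,0)$. If $p>2s$, then $u_+$ is bounded.*

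*Proof.* In this proof constants may depend on $u$.

*Step 1: summation along normals.* Fix a small $\delta>0$ and put $t_n=(3/4)^n\delta$. For $\xi\in\partial\Omega$ and $t_{n+1}\le t\le t_n$,
$$\overline B_{t/4}(\xi+t\nu)\subset\overline B_{t_n/2}(\xi+t_n\nu).$$
Moreover, $\operatorname{Tail}(\xi+t\nu,t/4)\le C\operatorname{Tail}(\xi,t)$, and $u$ is bounded above on compact sets. Repeated use of Lemma 3.1 gives
$$u_+(\xi+t\nu)\le C+C\sum_{t_n\ge t}\Big(t_n^\beta+t_n\operatorname{Tail}(\xi,t_n)^{1/p}\Big),\qquad0<t\le\delta.\tag{3.1}$$

*Step 2: tangential iteration.* Normalize the surface measure on $\partial\Omega$ to have mass one. For $1\le q\le\infty$, put
$$m_q(t)=\|u_+(\cdot+t\nu)\|_{L^q(\partial\Omega)},\qquad Y_q=\int_0^\delta m_q(t)\,dt.$$
Since $u\in L^1$, we have $Y_1<\infty$.

If $y=\zeta+r\nu(\zeta)$ with $\zeta\in\partial\Omega$ and $r<\delta$, then $t+|\xi-y|\ge c(t+r+|\xi-\zeta|)$. Also,
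$$\int_{\partial\Omega}(t+r+|\xi-\zeta|)^{-N-2s}\,d\zeta\le C(t+r)^{-1-2s}.$$
Schur's test and Minkowski's inequality yield
$$\|\operatorname{Tail}(\cdot,t)\|_{L^q(\partial\Omega)}\le C+C\int_0^\delta\frac{m_q(r)}{(t+r)^{1+2s}}\,dr\le C(1+Y_q)\,t^{-1-2s},\tag{3.2}$$
with $C$ **independent of $q$**.

Take the $L^{pq}(\partial\Omega)$ norm of (3.1), use $\|\operatorname{Tail}^{1/p}\|_{L^{pq}}=\|\operatorname{Tail}\|_{L^q}^{1/p}$, and integrate in $t$:
$$Y_{pq}\le C+C\sum_nt_n^{1+\beta}+C(1+Y_q)^{1/p}\sum_nt_n^{\,2-(1+2s)/p}.$$
Both series converge exactly when $p>p_1$. Therefore
$$Y_{pq}\le C(1+Y_q)^{1/p}.$$
As $p>1$, the sequence $Y_1,Y_p,Y_{p^2},\dots$ is bounded. Monotone convergence gives $Y_\infty<\infty$. By (3.2) and continuity of the tail in $\xi$, we get $\operatorname{Tail}(\xi,t)\le Ct^{-1-2s}$ for every $\xi\in\partial\Omega$.

*Step 3: improving the exponent.* Suppose that $\operatorname{Tail}(\xi,t)\le Ct^{\tau-2s}$ for all $\xi$, where $-1\le\tau<\min(\beta,0)$. Then (3.1) gives
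$$u_+\le C+C\sum_{t_n\ge d}t_n^{\tau'},\qquad\tau'=1+\frac{\tau-2s}p=\beta+\frac{\tau-\beta}p\in(\tau,\beta).$$
Conversely, $u_+=O(d^\sigma)$ with $-1<\sigma<0$ implies $\operatorname{Tail}(\xi,t)\le Ct^{\sigma-2s}$, by the first inequality in (3.2).

Iterating from $\tau=-1$ proves the first assertion. If $\beta>0$, one more step with $\tau$ near $0$ has $\tau'>0$, which proves the second. ∎

We now remove both the loss in the exponent and the dependence on $u$. Note that $T=0$ when $p=p_2$.

**Proposition 3.3.** *Let $p_1<p\le p_2$. Let $g$ be smooth and positive, with $g>T$ on $\partial\Omega$. There is $C_g$ such that every subsolution satisfies $u\le g\rho^\beta+C_g$.*

*Proof.* Choose $\tau\in(-1,\beta)$ so close to $\beta$ that $g^{p-1}|\beta|^p>A\Lambda(\tau)$ on $\partial\Omega$. For $0<\eta\le1$, let $W_\eta=g(\rho^\beta+\eta\rho^\tau)$ and $b=\eta d^{\tau-\beta}$.

We have $0\le\Lambda(\beta)<\Lambda(\tau)$ and $|\tau|>|\beta|$. So Lemma 2.4 gives
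$$F[W_\eta]\ge g\,d^{\beta-2s}(1+b)\big[g^{p-1}|\beta|^p-A\Lambda(\tau)-o(1)\big],$$
uniformly in $\eta$. By (R), $W_\eta+C_g$ is a supersolution, with $C_g$ independent of $\eta$.

By Proposition 3.2, $u-W_\eta\to-\infty$ at the boundary. Hence $u\le W_\eta+C_g$ by comparison. Let $\eta\to0$. ∎

**Proof of Theorem 1.** For $p<p_2$, use Proposition 3.3.

For $p\ge p_2$, we have $u_+=o(d^{s-1})$. This follows from Proposition 3.2 if $p>p_2$, and from Proposition 3.3 with arbitrarily small $g$ if $p=p_2$. By (2.1) and (2.4), for large $C$ the function
$$h_*=\rho^{s-1}+\rho^\kappa+C\quad\text{satisfies}\quad(-L_{ij}+\lambda)h_*\ge0\ \text{ in }\Omega.\tag{3.3}$$
Thus $M+\eta h_*$ is a supersolution for every $\eta>0$. Comparison and $\eta\to0$ give $u\le M$. ∎

## 4. Proof of Theorem 2(a)–(c)

Here $p<p_2$, that is, $(s-2)p>-s-1$. We can therefore choose $\kappa$ in (2.4) so that
$$\kappa-2s<(s-2)p.\tag{4.1}$$
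For smooth $g$, this gives $|D(g\rho^{s-1}\pm\rho^\kappa)|^p=o(d^{\kappa-2s})$. By (2.4) and (R), for large $C$,
$$g\rho^{s-1}+\rho^\kappa+C\ \text{ is a supersolution},\qquad g\rho^{s-1}-\rho^\kappa-C\ \text{ is a strong subsolution}.\tag{4.2}$$

**Lemma 4.1.** *Let $u$ be a subsolution, $v$ a supersolution and $g\in C(\partial\Omega)$. If $\limsup d^{1-s}u\le g\le\liminf d^{1-s}v$ at every boundary point, then $u\le v$.*

*Proof.* By (4.2), there is a strong subsolution $\psi$ with trace $-\|g\|_\infty-1$. For $0<\mu<1$, the function $\mu u+(1-\mu)\psi-v$ tends to $-\infty$ at the boundary. Apply (C) and Lemma 2.1, and let $\mu\to1$. ∎

**Proof of (a).** Lemma 4.1 gives uniqueness and monotonicity. For smooth $g$, existence follows from (4.2) and Lemma 2.3.

For continuous $g$, take smooth $g_n\to g$ uniformly. Whenever $g^-<g<g^+$ with $g^\pm$ smooth, we have $u_{g^-}\le u_{g_n}\le u_{g^+}$ for large $n$. A subsequence of $u_{g_n}$ therefore converges to a solution with trace $g$. ∎

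**Lemma 4.2.** *There are $c,\delta_0>0$ with the following property. If $v$ is a supersolution with $\liminf_{d\to0}d^{1-s}v\ge t>0$, then*
$$v\ge cd^\beta-M\qquad\text{wherever }2d<\delta_0\text{ and }(2d)^{\beta+1-s}\le t.$$

*Proof.* For $\delta<\delta_0$, let $w=\theta\delta^\beta[(\rho/\delta)^{s-1}-(\rho/\delta)^\kappa]$. It is positive exactly where $0<d<\delta$. There, (2.4) and (4.1) give
$$F[w]\le(-c\theta+C\theta^p)\,\delta^{\beta-2s}(d/\delta)^{\kappa-2s}\le0,$$
for a small $\theta\in(0,1)$ independent of $\delta$.

Hence $\max(w-M,-M)$ is a subsolution in $\Omega$, with trace $\theta\delta^{\beta+1-s}$. If $\delta^{\beta+1-s}\le t$, it lies below $v$ by Lemma 4.1. Evaluate at $d=\delta/2$. ∎

**Proof of (b).** Now $\beta\le-1$. By Lemma 4.2, a very large supersolution would satisfy $v\ge cd^\beta-M$ near $\partial\Omega$, contradicting $v\in L^1$.

For $t\ge0$ we have $u_t\ge-M$. Lemma 4.2 also gives
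$$\int_{\Omega\setminus B_{2r}(x_0)}(u_t+M)\to\infty\qquad\text{whenever }B_{2r}(x_0)\Subset\Omega.$$
Suppose $u_t(x_0)$ stays bounded. For a large fixed $P$, the minimum of $u_t+P|x-x_0|^2$ over $\overline B_{2r}(x_0)$ is attained at some $z_t\in B_r(x_0)$. The value and the test gradient at $z_t$ are bounded, so the equation gives
$$C\ge\mathcal Iu_t(z_t)\ge-C+c\int_{\Omega\setminus B_{2r}(x_0)}(u_t+M).$$
This is a contradiction. Thus $u_t\uparrow\infty$ pointwise, and locally uniformly by Dini's theorem. ∎

**Lemma 4.3.** *If $p_1<p<p_2$, every very large supersolution $v$ satisfies $\liminf_{d\to0}v/(Td^\beta)\ge1$.*

*Proof.* Let $g$ be smooth and positive, with $g<T$ on $\partial\Omega$. By Lemma 4.2, there is $\varepsilon\in(0,1)$ with $v\ge\varepsilon gd^\beta$ near $\partial\Omega$.

For $\tau\in(-1,\beta)$ and $0<\eta\le1$, put $w_\eta=g(\rho^\beta-\eta\rho^\tau)$ and $b=\eta d^{\tau-\beta}$. If $\tau$ is close to $\beta$, then $\Lambda(\beta)-b\Lambda(\tau)>0$ for $0\le b\le1-\varepsilon$. For such $b$, Lemma 2.4 gives
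$$F[w_\eta]=g\,d^{\beta-2s}\big[-A(\Lambda(\beta)-b\Lambda(\tau))+g^{p-1}|\beta-b\tau|^p+o(1)\big].$$
At $\tau=\beta$, the main part of the bracket is at most $\varepsilon|\beta|^p(g^{p-1}-T^{p-1})<0$. We can therefore fix $\tau<\beta$ and $\delta>0$, independent of $\eta$, such that
$$F[w_\eta]<f\ \text{ on }\{d<\delta,\ b\le1-\varepsilon\},\qquad v\ge\varepsilon gd^\beta\ \text{ on }\{d<\delta\}.$$

Choose $C\ge0$ with $g\rho^\beta-v\le C$ on $\{d\ge\delta\}$. Since $w_\eta-v\to-\infty$ at the boundary, it attains its maximum $m$ at some $z\in\Omega$.

Suppose $m>C$. Then $d(z)<\delta$ and $w_\eta(z)>v(z)$, so $b(z)<1-\varepsilon$. The function $w_\eta-m$ touches $v$ globally from below at $z$. Hence
$$f(z)\le F[w_\eta-m](z)\le F[w_\eta](z)<f(z),$$
which is absurd. So $v\ge w_\eta-C$. Let $\eta\to0$, and then let $g$ approach $T$. ∎

**Proof of (c).** By Theorem 1 and compactness, $U=\lim u_t$ is a solution. It is very large because $U\ge u_t$ for every $t$.

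Let $u$ be any subsolution and $v$ any very large supersolution. Proposition 3.3 and Lemma 4.3 give
$$\limsup_{d\to0}\frac u{Td^\beta}\le1\le\liminf_{d\to0}\frac v{Td^\beta}.$$
By (C) and comparison, $\mu u-(1-\mu)M\le v$ for $0<\mu<1$. Thus $u\le v$. This proves uniqueness, maximality and the asymptotics. ∎

## 5. Proofs of Theorems 3 and 2(d)

### 5.1 One-dimensional profiles

Let $p_2\le p\le2s$ and $\theta\in\mathbb R$. We construct smooth functions $\phi_\pm$ on $(0,\infty)$, vanishing for $r\ge1$, such that near $r=0$
$$\phi_+\ge\phi_-,\qquad\phi_\pm\sim kr^\beta|\log r|^m,\qquad\mathcal D\phi_\pm\le0,\qquad\pm\big(\mathcal D\phi_\pm+|\phi_\pm'|^p\big)\le0.\tag{5.1}$$

**The case $p_2<p<2s$.** The convex function $\Theta(\tau)=\Lambda(\tau)-p\Lambda(\beta)\tau/\beta$ satisfies $\Theta(\beta)>0>\Theta(0)$. Let $\beta+\sigma$ be its zero in $(\beta,0)$. Choose $\sigma<\sigma'<\min(2\sigma,-\beta)$, so that $\Theta(\beta+\sigma')<0$. Near $0$, set
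$$\phi_\pm=kr^\beta(1+\theta r^\sigma\pm r^{\sigma'}).$$
Cutting off changes $\mathcal D\phi_\pm$ by $O(1)$. Since $k^p|\beta|^p=-k\Lambda(\beta)$, Taylor expansion gives
$$\mathcal D\phi_\pm+|\phi_\pm'|^p=kr^{\beta-2s}\big[\pm\Theta(\beta+\sigma')r^{\sigma'}+O(r^{2\sigma})\big]+O(1).$$
This gives (5.1).

**The critical cases.** Put $t=\log(1/r)$ and $\phi_\pm=r^\beta\Psi(t)$. Here $\Psi$ is smooth, vanishes for $t\le1$, and for large $t$ is given by
$$\Psi=kt^m(1+h),\qquad h=\frac{b\log t+\theta}t\pm t^{-3/2}.$$
The constant $b$ will be chosen below. We claim that
$$r^{2s-\beta}\mathcal D\phi_\pm=\Lambda(\beta)\Psi-\Lambda'(\beta)\Psi'+\tfrac12\Lambda''(\beta)\Psi''+O(t^{m-3}).\tag{5.2}$$
The left side equals
$$\mathrm{PV}\int_{\mathbb R}\frac{\mathbf 1_{y>0}\,y^\beta\Psi(t-\log y)-\Psi(t)}{|y-1|^{1+2s}}\,dy.$$
Expand $\Psi(t-\log y)$ to second order. Since $|\Psi'''(t)|\le C(1+|t|)^{m-3}$ on $\mathbb R$, the remainder is at most $Ct^{m-3}|\log y|^3(1+|\log y|)^{|m-3|}$. This is integrable against $y^\beta|y-1|^{-1-2s}$, which proves (5.2). Also,
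$$r^{2s-\beta}|\phi_\pm'|^p=|\beta\Psi-\Psi'|^p,\qquad \Psi'=kt^{m-1}\big(m(1+h)+th'\big).$$

Below, $B_1,B_2$ denote constants independent of $b$, $\theta$ and the sign, and $\mathcal R$ denotes terms of size $O(t^{-2}\log^2t)$.

If $p=p_2$, then $\Lambda(\beta)=0$ and $mp=m-1$. Put $Q=((1-s)k)^p$. The choice of $k$ says that $-\Lambda'(\beta)k=(p-1)Q$. With $n=m-1$, we obtain
$$\begin{aligned}r^{2s-\beta}\mathcal D\phi_\pm&=Qt^n\big[-1-h+(p-1)th'+B_1/t+\mathcal R\big],\\ r^{2s-\beta}|\phi_\pm'|^p&=Qt^n\big[1+ph+B_2/t+\mathcal R\big].\end{aligned}$$

If $p=2s$, then $\beta=0$, $\Lambda(0)=-1/(2s)$ and $(m-1)p=m$. Put $Q=(km)^p=k/(2s)$. With $n=m$, we obtain
$$\begin{aligned}r^{2s}\mathcal D\phi_\pm&=Qt^n\big[-1-h+B_1/t+\mathcal R\big],\\ r^{2s}|\phi_\pm'|^p&=Qt^n\big[1+ph+(p-1)th'+B_2/t+\mathcal R\big].\end{aligned}$$

In both cases the two brackets add up to $(p-1)(th)'+(B_1+B_2)/t+\mathcal R$. Choose $b=-(B_1+B_2)/(p-1)$. The sum becomes $\mp\frac{p-1}2t^{-3/2}+\mathcal R$, and (5.1) follows.

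### 5.2 Solutions for $p_2\le p\le2s$

Let $G$ be a bounded Whitney extension of the Lipschitz function $A^{1/(p-1)}$. Thus $G$ is Lipschitz, smooth in $\Omega$, and $|D^2G|\le C/d$. Put $W_\pm=-G\phi_\pm(\rho)$.

Since $\beta\ge s-1>-1/2$, Lemma 2.4 applies with $\tau$ slightly below $\beta$ and $\alpha=-\tau$. As $\mathcal D\phi_\pm\le0$, it gives
$$\mathcal IW_\pm=-GA\,\mathcal D\phi_\pm+O(d^{-2s}),\qquad|DW_\pm|^p=G^p|\phi_\pm'|^p+O(d^{(\tau-1)p+1}).$$
For $\tau$ close to $\beta$, the last error is $O(d^{-2s})$. Using $G^{p-1}=A+O(d)$, we conclude that
$$F[W_\pm]=G^p\big(\mathcal D\phi_\pm+|\phi_\pm'|^p\big)(d)+O(d^{-2s}).$$

By (5.1) and (R), for large $C$ the functions $W_+-C\le W_-+C$ are a subsolution and a supersolution. Lemma 2.3 gives a solution between them, and it has the stated asymptotics.

Different values of $\theta$ give different solutions. Indeed, the $\theta$-term has size $d^{\beta+\sigma}$ or $d^\beta|\log d|^{m-1}$. It is unbounded and dominates the $\pm$ term.

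To prove Theorem 2(d) in this range, let $U$ be a solution between $-M$ and $M$. The construction above, applied to $\inf_{i,j}L_{ij}$, gives a strong subsolution $\psi$ tending to $-\infty$.

Let $u$ be a subsolution and $v$ a supersolution bounded below. By Theorem 1, $u$ is bounded above. So (C) and comparison give $\mu u+(1-\mu)\psi\le v$ for $0<\mu<1$, and hence $u\le v$. This proves maximality and uniqueness.

### 5.3 The case $p>2s$

We use a cusp barrier of the kind used in [CLP, BKLT]. Let $u$ be a subsolution. We know that $u\le M$. Put $v=M+1-u\ge1$ and $\sigma=1-2s/p$.

Fix $x\in\Omega$ and let $r=d(x)/4$. On $B_{2r}(x)$, define
$$\varphi(y)=u(x)+B\,v(x)^{1/p}r^\sigma\omega(|y-x|/r),\qquad\omega(t)=t^\sigma+\frac t{2-t}.$$
Suppose that $u-\varphi$ has a positive maximum, at $z\ne x$. Put $t=|z-x|/r$, $\varrho=\frac r2\min(t,2-t)$ and $P=|D\varphi(z)|$. Then
$$P\ge cB\,v(x)^{1/p}\varrho^{-2s/p},\qquad|D^2\varphi|\le CP/\varrho\ \text{ in }B_\varrho(z).$$
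Since $u(x)<u(z)$ and $u\le M$, the equation gives
$$P^p\le CP\varrho^{1-2s}+Cv(x)\varrho^{-2s}.$$
As $(2s-1)/(p-1)<2s/p$, this implies $P\le Cv(x)^{1/p}\varrho^{-2s/p}$. That is impossible for large $B$. Therefore
$$v(x)-v(y)\le Cv(x)^{1/p}|x-y|^\sigma\qquad\text{for }|x-y|\le d(x)/4.$$

It follows that $|v(x)^{1/p'}-v(y)^{1/p'}|\le C|x-y|^\sigma$ whenever $|x-y|\le\frac14\min(d(x),d(y))$. Summing along normals shows that $v$ is bounded. So every subsolution is bounded and continuous, which completes the proof of Theorem 3.

The supremum of all subsolutions is at most $M$. Its upper envelope is a subsolution, hence continuous, and by Perron's argument it is a solution. This completes the proof of Theorem 2(d). ∎

## 6. Proof of Theorem 4

Let $u$ solve $F[u]=\tilde f$, with $\tilde f$ locally Hölder. By Lemma 2.2, $u$ is locally Lipschitz. Interior $C^{1,\alpha}$ and Schauder estimates for the fractional Laplacian [CS2, RS1] then give $u\in C^{2s+\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$.

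All the times $S_\varepsilon$ are bounded by the time of the first jump longer than $\operatorname{diam}\Omega$, which is exponentially distributed. In particular, $q_\varepsilon\to0$ implies that almost surely $S_\varepsilon=S$ for all small $\varepsilon$.

Let $K$ be the kernel of $-(-\Delta)^s$ and let $\varepsilon<d(x)$. For $\varphi\ge0$ supported in $\{d\le\varepsilon/2\}$, the compensation formula for jumps gives
$$\mathbb E\big[e^{-\lambda S_\varepsilon}\varphi(X_{S_\varepsilon})\big]=\mathbb E\int_0^{S_\varepsilon}e^{-\lambda t}\int\varphi(y)K(y-X_t)\,dy\,dt.\tag{6.1}$$
For a control with finite cost up to $S_\varepsilon$, Dynkin's formula reads
$$u(x)=\mathbb E\int_0^{S_\varepsilon}e^{-\lambda t}\big(\tilde f-|Du|^p-a_t\cdot Du\big)(X_t)\,dt+\mathbb E\big[e^{-\lambda S_\varepsilon}u(X_{S_\varepsilon})\big].\tag{6.2}$$
To justify it, split $u$ with a cutoff equal to $1$ on $\{d\ge\varepsilon/2\}$. Mollify the inner part, and apply (6.1) to the outer part.

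We also use Young's inequality: $-|\zeta|^p-a\cdot\zeta\le c_p|a|^{p'}$, with equality for $a=-p|\zeta|^{p-2}\zeta$.

**Lower bound.** If $d(z)\ge\varepsilon$, then $K(\cdot-z)$ varies by a bounded factor along each normal segment in $\{0<d<\varepsilon/2\}$. Hence
$$\int_{0<d<\varepsilon/2}d(y)^{s-1}K(y-z)\,dy\le C\varepsilon^{s-1}\int_{0<d<\varepsilon/2}K(y-z)\,dy.$$
Combine this with (6.1), and use the direct bound on $\{\varepsilon/2\le d\le\varepsilon\}$. For any $u\le Cd^{s-1}$ we get
$$\mathbb E\big[e^{-\lambda S_\varepsilon}u(X_{S_\varepsilon})\big]\le C\varepsilon^{s-1}q_\varepsilon.$$
For an admissible control the right side tends to zero. So (6.2) gives $V\ge u$ for every solution of (P) with $u\le Cd^{s-1}$.

If $p<p_2$, take $u=u_t$ and let $t\to\infty$. If $p\ge p_2$, take $u=U$. This proves $V=+\infty$ for $p\le p_1$, and $V\ge U$ otherwise.

**Upper bound.** Let $v$ be a very large solution of $F[v]=\tilde f$, where $\tilde f\ge f$ is locally Hölder. Use the feedback $a=-p|Dv|^{p-2}Dv$.

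Equations driven by $Z$ with bounded measurable drift are weakly well posed when $2s>1$ [CW]. By localization, $X$ is defined up to $\lim_{\varepsilon\to0}S_\varepsilon$. Formula (6.2) becomes
$$v(x)=\mathbb E\int_0^{S_\varepsilon}e^{-\lambda t}\big(\tilde f(X_t)+c_p|a_t|^{p'}\big)dt+\mathbb E\big[e^{-\lambda S_\varepsilon}v(X_{S_\varepsilon})\big].$$
The first term is bounded below uniformly in $\varepsilon$. Therefore
$$\mathbb E\big[e^{-\lambda S_\varepsilon};X_{S_\varepsilon}\in\Omega\big]\le\frac C{\inf_{0<d\le\varepsilon}v}=o(\varepsilon^{1-s}).$$
Thus $X$ almost surely leaves $\Omega$ at one of the times $S_\varepsilon$, $\varepsilon>0$. Setting $a=0$ afterwards gives an admissible control, and letting $\varepsilon\to0$ gives $J(x,a)\le v(x)$. For $p_1<p<p_2$, take $v=U$.

For $p_2\le p\le2s$, fix $\tau\in(-1,s-1)$, so that $(\tau-1)p<\tau-2s$. For $0<\eta\le1$, let $f_\eta=f+(\eta|\tau|\rho^{\tau-1})^p$. By Lemma 2.4 and (2.1),
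$$\max\big(\tfrac\eta2\rho^\tau-C_\eta,\,-M\big)\le2\rho^\tau+C$$
are a subsolution and a supersolution for $f_\eta$, with $C$ independent of $\eta$. A solution $v_\eta$ between them is very large, so $V\le v_\eta$.

As $\eta\to0$, a subsequence of $v_\eta$ converges to a solution of (P) bounded below. By Theorem 2(d), the limit is $U$. Hence $V\le U$. ∎

**Remark.** The rate in (1.1) cannot be relaxed. Dynkin's formula for the function $h_*$ in (3.3) shows that the zero control has $q_\varepsilon=O(\varepsilon^{1-s})$. With $O$ in place of $o$, the value would be bounded.

## 7. Proof of Theorem 5

Existence for $p_1<p\le2s$ is contained in [QT, Theorems 1.1 and 1.2]. Let $u$ be any solution of (1.2). It is bounded below.

The proof of Lemma 3.1 applies to $L^\Omega$: since $\lambda\ge0$, the term $-\lambda_0u(z)$ is not needed. Hence Proposition 3.2 holds. In particular, $p>2s$ is impossible. Assume from now on that $p\le2s$.

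Put $\Phi_\tau(r)=(1-r^\tau)/\tau$ and $\Phi_0(r)=\log(1/r)$. Locally uniformly in $\tau\in(-1,2s-1)$,
$$L^\Omega\Phi_\tau(\rho)=d^{\tau-2s}\big(e(\tau)+o(1)\big),\qquad e(\tau)=A\,\frac{\Lambda(0)-\Lambda(\tau)}\tau,\quad e(0)=-A\Lambda'(0).\tag{7.1}$$
To see this, write $\Phi_\tau(\rho(y))-\Phi_\tau(d)=d^\tau\Phi_\tau(\rho(y)/d)$ and substitute $y=x+dz$. Then $\rho(x+dz)/d-(1+\nu\cdot z)\to0$ in $C^2_{\rm loc}$. Uniform integrability away from $z=0$ follows from (2.3) and the bound $|\Phi_\tau(r)|\le C(r^{-\sigma}+r)$, valid for some $\sigma<1$. (Compare [QT, Lemma 2.1].)

The function $e$ is continuous, positive and decreasing, because $\Lambda$ is strictly convex and $\Lambda(0)=\Lambda(2s-1)$. Write $\mathcal H[W]=-L^\Omega W+|DW|^p$. For $p>p_1$, put $T_*=e(\beta)^{1/(p-1)}$.

**Upper bound for $p>p_1$.** Let $g>T_*$ be a constant, and choose $\tau\in(-1,\beta)$ with $e(\tau)<g^{p-1}$. For $W_\eta=g(\Phi_\beta+\eta\Phi_\tau)(\rho)$ and $0<\eta\le1$, formula (7.1) gives
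$$\mathcal H[W_\eta]\ge g\,d^{\beta-2s}(1+\eta d^{\tau-\beta})\big[g^{p-1}-e(\tau)-o(1)\big].$$
By Proposition 3.2, $u-W_\eta$ attains its maximum. There $\mathcal H[W_\eta]\le C$, so the maximum point lies in a compact set independent of $\eta$. Letting $\eta\to0$ gives $u\le g\Phi_\beta(\rho)+C$.

**Lower bound.** Suppose that $W\in C^2(\Omega)$ is bounded and that $\mathcal H[W]+\lambda W<f-E$ on $\{d<\delta\}$. Testing at a negative minimum of $u-W$ shows that
$$u-W\ge\min\Big(0,\ \min_{d\ge\delta}(u-W)\Big).\tag{7.2}$$

If $p=2s$, take $W=g\Phi_\kappa(\rho)$ with $0<g<T_*$ and small $\kappa>0$. Then
$$\mathcal H[W]+\lambda W\le g\,d^{\kappa-2s}\big[g^{p-1}-e(\kappa)+o(1)\big].$$
So (7.2) holds with $\delta$ independent of $\kappa$. Letting $\kappa\to0$ gives $u\ge g\Phi_0(\rho)-C$.

If $p<2s$, fix $\kappa\in(0,2s-1)$ and take $W=\theta\delta^\beta\Phi_\kappa(\rho/\delta)$, a barrier also used in [QT]. For a small fixed $\theta$ and all small $\delta$, we have $\mathcal H[W]+\lambda W\le-c\delta^{\beta-2s}$ on $\{d<\delta\}$, and $W\le0$ elsewhere. Evaluating (7.2) at $d=\delta/2$ gives $u\ge cd^\beta-C$.

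For $p\le p_1$ this contradicts $u\in L^1$. For $p_1<p<2s$, the proof of Lemma 4.3 now applies, with $\Lambda-\Lambda(0)$ in place of $\Lambda$. It gives $\liminf u/\Phi_\beta(d)\ge T_*$.

We have shown that $p_1<p\le2s$ is necessary, and that *every* solution satisfies $u\sim T_*\Phi_\beta(d)$.

**Uniqueness.** Let $(u,E)$ and $(v,E')$ be solutions. For $0<\mu<1$, the function $w=\mu u-v$ tends to $-\infty$ at the boundary. Let $m$ be its maximum. The function $\mu u$ is a subsolution with right-hand side $\mu(f-E)$.

The operator $L^\Omega$ differs from $-(-\Delta)^s$ by a continuous potential. So (2.2) applies, and the potential cancels the integral over $\Omega^c$. Since the kernel is bounded below on $\Omega-\Omega$, we obtain
$$\lambda m+c\int_\Omega(m-w)\le E'-\mu E+(1-\mu)\|f\|_\infty.$$

In the discounted case, letting $\mu\to1$ gives $u\le v$, and symmetry gives $u=v$.

In the ergodic case it gives $E\le E'$, so $E=E'$ by symmetry. Then $\|w-m\|_{L^1(\Omega)}\le C(1-\mu)$, and hence $u-v$ is constant. ∎

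## 8. Proof of Theorem 6

Replace $|Du|^p$ by $u_+^p$ in $F$. We list all the changes needed in Sections 2–4.

**Tools.** The function $u_+^p$ is convex and nondecreasing. So (R), (C) and the comparison principle remain valid. The proofs of Lemma 2.4 and (2.4) hold for every $s\in(0,1)$, and Sections 3–4 use only continuity of $A$.

In Lemma 2.2, take $\omega(t)=t^s$ and a cone of small fixed aperture. There is no gradient term, and the contradiction becomes $-C\le C-cP|a|^{-s}$. The resulting Hölder estimate suffices for compactness and for Lemma 2.3.

**The universal bound.** In Lemma 3.1, take $m=0$, $h=1-|y-x|^2/r^2$ and $P=\max_{\overline B_r(x)}u_+h^l$, with $lp\ge\max(l,N)+2s$. The same test gives $P^p\le C(Pr^{-2s}+\operatorname{Tail}(x,r)+1)$. Thus (3.1) is replaced by
$$u_+(\xi+t\nu)\le Ct^\beta+C\operatorname{Tail}(\xi,t)^{1/p}.$$
Both $t^\beta$ and $t^{-(1+2s)/p}$ are integrable at $0$ exactly when $p>1+2s$. So (3.2) again gives $Y_{pq}\le C(1+Y_q)^{1/p}$.

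In Step 3, the new exponent is $(\tau-2s)/p=\beta+(\tau-\beta)/p$, as before. In Proposition 3.3, replace $|\beta|^p$ by $1$. The proof of Theorem 1 is then unchanged.

**Traces and uniqueness.** Replace (4.1) by $\kappa-2s<(s-1)p$, which can be arranged exactly when $p<\frac{1+s}{1-s}$. In Lemma 4.2, use $w_+^p\le\theta^p\delta^{\beta-2s}(d/\delta)^{(s-1)p}$. In Lemma 4.3, replace $|\beta-b\tau|^p$ by $(1-b)^p$ and $|\beta|^p$ by $1$. The rest of Section 4 is unchanged. ∎
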